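\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\dA}{{\mathbb A}}
\newcommand{\dC}{{\mathbb C}}
\newcommand{\dD}{{\mathbb D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\CWP}{\mathrm{CWP}}
\newcommand{\UCWP}{\mathrm{UCWP}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{A short proof of the transfer theorem for compressed word problems in HNN-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Haubold and Lohrey that the compressed
word problem for an HNN-extension with finite associated subgroups reduces in
polynomial time to that for the base group. The proof allows the associated
subgroups to be part of the input, which answers a question of the same authors.
The corresponding theorem for amalgamated free products follows.
\end{abstract}

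\section{Introduction}

The \emph{word problem} for a finitely generated group is to recognize the words
over its generators that represent the identity. In the \emph{compressed word
problem}, the word is described by a \emph{straight-line program} (SLP), a grammar
that may be exponentially smaller than the single word it produces. Lohrey
\cite{Loh06} solved this problem in polynomial time for free groups, and Schleimer
\cite{Sch08} derived from this a polynomial time algorithm for the ordinary word
problem in their automorphism groups. Among the later results are a transfer
theorem for free products \cite{LS07} and a polynomial time algorithm for
hyperbolic groups \cite{HLS24}; see \cite{Loh14} for an account of the subject.

This paper is about \emph{HNN-extensions}
\begin{equation}\label{HNN}
G=\langle H,t_1,\ldots,t_n \mid t_i^{-1}at_i=\varphi_i(a)\ (1\le i\le n,\ a\in A_i)\rangle ,
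\end{equation}
where each $\varphi_i:A_i\to B_i$ is an isomorphism between \emph{finite} subgroups
of the base group $H$. Haubold and Lohrey \cite{HL11} proved that the compressed
word problem for $G$ is polynomial time Turing-reducible to that for $H$. In their
theorem the list $\varphi_1,\ldots,\varphi_n$ belongs to the input, but all $A_i$
lie in one fixed finite subgroup $A$ and all $B_i$ in one fixed finite subgroup $B$.

Their proof first reduces the problem to an equality test for compressed reduced
words. It then lowers the number of stable letters to $2\cdot|A|!\cdot 2^{|A|}$.
The test itself is a recursion on the number of stable letters and the size of the
associated subgroups, and each level passes through a chain of auxiliary groups
related by Tietze transformations. Every level may enlarge the instance
polynomially, so the degree of the resulting time bound depends on $|A|$.
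Accordingly, it is left open in \cite{HL11} whether polynomial time suffices when
a finite base group is part of the input. We know of no earlier proof that avoids
this recursion, and of no earlier answer to this question.

We give a direct proof, with no auxiliary group and no recursion on $n$ or $|A|$.
For every nonterminal of the SLP we compute a reduced word. The only difficulty is
to find out how much cancels in a product $u^{-1}v$ of two reduced words. In a
free group, this is the longest common prefix of $u$ and $v$. In $G$ the same is
true after both words have been rewritten with coset representatives. Only
polynomially many elements of $H$ occur in $u$ and $v$, and the remainder that the
rewriting carries along always lies in an associated subgroup. Hence the rewriting
is done by a finite transducer of polynomial size (Section~\ref{S transducer}),
and transducers can be applied to SLPs. The rewritten words serve only to locate
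the place where $u$ and $v$ have to be cut. They are then discarded, so no blow-up
accumulates (Section~\ref{S finish}).

The ingredients are known. The bottom-up scheme with cuts at a longest common
prefix is Lohrey's algorithm for free groups \cite{Loh06}, see also \cite{Sch08}.
It is adapted to free products in \cite{LS07} and to HNN-extensions in the first
step of \cite{HL11}. Treating the few base group elements that occur as single
letters is also done in \cite{HL11}. Rewriting with coset representatives is the
classical normal form procedure \cite[Section~IV.2]{LySch77}; for automata in
connection with such normal forms see \cite{BGSS91}. Our contribution is to apply
this procedure to the compressed words themselves, where it replaces the whole
equality test of \cite{HL11}. The proof relies on three outside results, all of
which are needed in \cite{HL11} as well: Britton's lemma and the string algorithms
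of Plandowski and Hagenah.

Our time bound is a single polynomial that depends neither on $H$ nor on the
associated subgroups. This answers the question above (Corollary~\ref{C finite}).
Amalgamated free products are treated in Section~\ref{S amalgam}.

\section{Preliminaries}

For a word $w=a_1\cdots a_m$ we write $|w|=m$ and $w[i:j]=a_i\cdots a_j$, which is
the empty word $\varepsilon$ if $i>j$. We abbreviate $w[1:j]$ by $w[:j]$ and
$w[i:m]$ by $w[i:]$. If letters have inverses, then
$w^{-1}=a_m^{-1}\cdots a_1^{-1}$. The symbol $\le_T^P$ denotes polynomial time
Turing-reducibility.

\subsection{Straight-line programs}

An SLP $\dA$ is an acyclic context-free grammar with exactly one production for
each nonterminal. A nonterminal $X$ thus derives a unique terminal word $\val(X)$,
and $\val(\dA)$ is the word of the start nonterminal. The size of $\dA$ is the
total length of its right-hand sides. If $\val(\dA)\ne\varepsilon$, then $\dA$ can
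be brought in polynomial time into \emph{Chomsky normal form}, where each
right-hand side is one terminal or two nonterminals. The lengths $|\val(X)|$ can
be computed bottom-up. Reversing all right-hand sides and inverting all terminals
gives an SLP for $\val(\dA)^{-1}$.

In a \emph{composition system}, right-hand sides may also contain expressions
$Y[i:j]$, with $i,j$ written in binary, which derive $\val(Y)[i:j]$. We use the
following two facts; proofs of both can be found in \cite{Sch08}.
\begin{description}
\item[(F1)] A composition system can be converted in polynomial time into an SLP
for the same word \cite{Hag00}.
\item[(F2)] Given two SLPs, the length of the longest common prefix of their words
can be computed in polynomial time \cite{GKPR96}. (This is binary search with (F1)
and Plandowski's equality test \cite{Pla94}.)
\end{description}
The terminal alphabet may be part of the input in both cases.

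A \emph{transducer} $\cT$ has finitely many states, one of them initial, and for
each state $q$ and input letter $a$ exactly one transition
$q\xrightarrow{a\,\mid\, o}q'$, where $o$ is a word over an output alphabet. We
write $\cT(w)$ for the concatenation of the outputs along the run on $w$ from the
initial state. The next lemma is well known, see \cite{BCR08}.

\begin{lemma}\label{L transducer}
Given an SLP $\dA$ and a transducer $\cT$, one can compute in polynomial time an
SLP for $\cT(\val(\dA))$ and the state that $\cT$ reaches on $\val(\dA)$.
\end{lemma}

\begin{proof}
The empty word is trivial, so let $\dA$ be in Chomsky normal form. For each
nonterminal $X$ and state $q$ we compute bottom-up the state $qX$ reached from $q$
on $\val(X)$, and define a nonterminal $X_q$ for the output of this run. If
$X\to a$ and $q\xrightarrow{a\,\mid\, o}q'$, put $qX=q'$ and $X_q\to o$. If
$X\to YZ$, put $qX=(qY)Z$ and $X_q\to Y_q\,Z_{qY}$. \qed
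\end{proof}

Let $H$ be a group with a finite generating set $\Sigma$, and let
$\Sigma^{\pm1}=\Sigma\cup\Sigma^{-1}$. The \emph{compressed word problem}
$\CWP(H)$ is to decide, for an SLP $\dA$ over $\Sigma^{\pm1}$, whether
$\val(\dA)=1$ in $H$.

\subsection{HNN-extensions}

Let $G$ be as in (\ref{HNN}), and let $T=\{t_1,t_1^{-1},\ldots,t_n,t_n^{-1}\}$ be
the set of \emph{stable letters}. For $s=t_i$ put $A_s=A_i$ and
$\varphi_s=\varphi_i$. For $s=t_i^{-1}$ put $A_s=B_i$ and
$\varphi_s=\varphi_i^{-1}$. The relations of $G$ then say that
\begin{equation}\label{relation}
a\,s=s\,\varphi_s(a)\qquad(s\in T,\ a\in A_s).
\end{equation}
A \emph{sequence} is a word $h_0s_1h_1\cdots s_mh_m$ with $m\ge0$, $s_k\in T$ and
$h_k\in H$. Each \emph{syllable} $h_k$ counts as one letter, even if it is $1$. A
\emph{pinch} is a factor $s^{-1}as$ with $s\in T$ and $a\in A_s$, and a sequence
without a pinch is \emph{reduced}. The inverse of a pinch is a pinch, so the
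inverse of a reduced sequence is reduced. We need the embedding theorem of
\cite{HNN49} and Britton's lemma \cite{Bri63}, see also
\cite[Section~IV.2]{LySch77}. Together they state:

\begin{lemma}\label{L Britton}
A reduced sequence $h_0s_1h_1\cdots s_mh_m$ equals $1$ in $G$ if and only if $m=0$
and $h_0=1$ in $H$.
\end{lemma}

\section{The compressed word problem for HNN-extensions}

Let $H$ be generated by the finite set $\Sigma$. We consider the following uniform
problem $\UCWP(H)$.

\medskip
\noindent
INPUT: Isomorphisms $\varphi_i:A_i\to B_i$ ($1\le i\le n$) between finite
subgroups of $H$, and an SLP $\dA$ over $\Sigma^{\pm1}\cup T$. Each $\varphi_i$ is
given by the list of all pairs $(a,\varphi_i(a))$, with group elements written as
words over $\Sigma^{\pm1}$.

\smallskip
\noindent
QUESTION: Is $\val(\dA)=1$ in the group $G$ from (\ref{HNN})?

\medskip
\noindent
The problem $\UCWP(H,A,B)$ of \cite{HL11} is the special case in which
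$A_i\le A$ and $B_i\le B$ for fixed finite subgroups $A,B\le H$. So the main
theorem of \cite{HL11} is contained in the following.

\begin{theorem}\label{T main}
$\UCWP(H)\le_T^P\CWP(H)$. Moreover, if $\Sigma$ is counted as part of the input,
then one oracle algorithm with one polynomial time bound works for all $H$.
\end{theorem}

For the proof, fix an input and let $C=\{1\}\cup\bigcup_{s\in T}A_s$. This is a
subset of $H$ whose elements are listed in the input.

\subsection{A transducer for coset representatives}\label{S transducer}

Let $D$ be a finite subset of $H$ with $C\subseteq D=D^{-1}$. A sequence is
\emph{over $D$} if all its syllables lie in $D$. Let
$$E=\{ch\mid c\in C,\ h\in D\}\subseteq H,$$
so that $C\subseteq E$, and fix any linear order on $E$. For $x\in E$ and $s\in T$,
let $\rho_s(x)$ be the least element of $E\cap xA_s$. This set contains $x$, and
it depends only on the coset $xA_s$. Hence, for $x,y\in E$,
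\begin{equation}\label{coset}
x^{-1}y\in A_s\quad\Longrightarrow\quad\rho_s(x)=\rho_s(y).
\end{equation}
Write $x=\rho_s(x)\,a$ with $a\in A_s$, and put $\kappa_s(x)=\varphi_s(a)\in C$.
By (\ref{relation}),
\begin{equation}\label{push}
x\,s=\rho_s(x)\,s\,\kappa_s(x)\quad\text{in }G.
\end{equation}
The transducer $\cT_D$ has state set $E$, initial state $1$, input alphabet
$D\cup T$ and output alphabet $E\times T$. Its transitions are
\begin{align*}
c&\xrightarrow{\ h\ \mid\ \varepsilon\ }ch &&(c\in C,\ h\in D),\\
x&\xrightarrow{\ s\ \mid\ [\rho_s(x),\,s]\ }\kappa_s(x) &&(x\in E,\ s\in T).
\end{align*}
In a sequence, a syllable is read only at the start or directly after a stable
letter, and thus in a state from $C$. So the missing transitions are never used,
and we define them arbitrarily.

Let the output letter $[r,s]$ represent the element $rs$ of $G$. By (\ref{push}),
each displayed transition $q\xrightarrow{a\,\mid\,o}q'$ satisfies $qa=oq'$ in $G$.
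By induction along the run, if $\cT_D$ reaches the state $q$ on a sequence $w$
over $D$, then
\begin{equation}\label{invariant}
w=\cT_D(w)\,q\quad\text{in }G.
\end{equation}

\begin{lemma}\label{L cancel}
Let $u$ and $v$ be reduced sequences over $D$, and let $d$ be the length of the
longest common prefix of $\cT_D(u)$ and $\cT_D(v)$. Write $u=u'u''$ and $v=v'v''$
with $|u'|=|v'|=2d+1$. Let $x$ and $y$ be the states that $\cT_D$ reaches on $u'$
and $v'$, respectively, and let $z=x^{-1}y\in H$. Then
$$w=(u'')^{-1}\,z\,v''$$
is a reduced sequence, and $w=u^{-1}v$ in $G$.
\end{lemma}

\begin{proof}
The transducer emits one letter for each stable letter that it reads. Hence $u$
and $v$ contain at least $d$ stable letters each, the prefixes $u'$ and $v'$ exist
and are sequences, and $\cT_D(u')$ and $\cT_D(v')$ are the same word $p$. By
(\ref{invariant}) we have $u'=px$ and $v'=py$ in $G$. Therefore
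$u^{-1}v=(u'')^{-1}x^{-1}y\,v''=w$ in $G$.

Each of $u''$ and $v''$ is empty or begins with a stable letter, so $w$ is a
sequence. As $u$ and $v$ are reduced, a pinch in $w$ must have the new syllable
$z$ as its middle letter. Then $u''$ and $v''$ begin with the same stable letter
$s$, and $x^{-1}y\in A_s$. The letters of $\cT_D(u)$ and $\cT_D(v)$ that follow
$p$ are $[\rho_s(x),s]$ and $[\rho_s(y),s]$. They are equal by (\ref{coset}),
which contradicts the choice of $d$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{T main}}\label{S finish}

We may assume that $\dA$ is in Chomsky normal form. Let $N$ be its number of
nonterminals. The algorithm processes them bottom-up and stores two objects.
\begin{itemize}
\item A finite set $D\subseteq H$ with $C\subseteq D=D^{-1}$, together with one SLP
$\dD$ over $\Sigma^{\pm1}$. Every element of $D$ is represented by the word of
some nonterminal of $\dD$. Initially $D=\Sigma^{\pm1}\cup C$.
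\item A composition system $\dC$ over $D\cup T$. Every processed nonterminal $X$ of
$\dA$ is also a nonterminal of $\dC$, where it derives a reduced sequence $w_X$
that equals $\val(X)$ in $G$. (Here $\val$ refers to $\dA$.)
\end{itemize}
With $\dD$, an equation between two products of elements of $D$ is decided by one
query to $\CWP(H)$. In particular, we can remove duplicates from $D$ and find
inverses in $D$. We can also list $E$, storing each element as a product $ch$, and
determine $\rho_s(x)$ and $\kappa_s(x)$ by testing $x=ra$ for all $r\in E$ and
$a\in A_s$. Since $|E|\le|C|\cdot|D|$, the transducer $\cT_D$ can be constructed
in polynomial time with the oracle.

A production $X\to a$ with $a\in\Sigma^{\pm1}$ is copied to $\dC$. A production
$X\to s$ with $s\in T$ becomes $X\to 1\,s\,1$. For a production $X\to YZ$, we apply
Lemma~\ref{L cancel} to $u=w_Y^{-1}$ and $v=w_Z$ as follows.
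\begin{enumerate}
\item Compute SLPs for $u$ and $v$ by (F1), and construct $\cT_D$.
\item Compute SLPs for $\cT_D(u)$ and $\cT_D(v)$ by Lemma~\ref{L transducer}, and
compute $d$ by (F2).
\item Compute SLPs for $u[:2d+1]$ and $v[:2d+1]$ by (F1), and the states $x$ and
$y$ by Lemma~\ref{L transducer}.
\item Add $z=x^{-1}y$ and $z^{-1}$ to $D$, and add to $\dC$ the production
$$X\to Y\bigl[:|w_Y|-2d-1\bigr]\ \,z\ \,Z\bigl[2d+2:\bigr].$$
\end{enumerate}
By Lemma~\ref{L cancel}, this production derives a reduced sequence that equals
$w_Yw_Z$, and hence $\val(X)$, in $G$. Finally, let $S$ be the start nonterminal.
By Lemma~\ref{L Britton}, $\val(\dA)=1$ in $G$ if and only if $w_S$ is the
one-letter word $1$. We check this with (F1).

It remains to bound the running time. Nothing from steps 1--3 is kept, so it
suffices to bound the sizes of $\dD$ and $\dC$. In step~4 we have $x=cg$ and
$y=c'h$ with $c,c'\in C$ and $g,h\in D$. Thus $z=g^{-1}c^{-1}c'h$ and $z^{-1}$ are
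products of four elements of $D$, and the size of $\dD$ grows by at most $8$. The
system $\dC$ has at most $N$ productions, each with at most three items on its
right-hand side. Since $|w_X|\le|w_Y|+|w_Z|$, all sequences $w_X$ have length at
most $3\cdot2^N$, so the numbers in $\dC$ have $O(N)$ bits. Therefore each of the
$N$ rounds runs a fixed number of polynomial time procedures on data of polynomial
size. The algorithm accesses $H$ only through the oracle, which gives the second
claim of the theorem. \qed

\medskip
\noindent
The following corollary answers the question on finite base groups in \cite{HL11}.

\begin{corollary}\label{C finite}
Given the multiplication table of a finite group $H$, isomorphisms
$\varphi_1,\ldots,\varphi_n$ between subgroups of $H$, and an SLP $\dA$ over
$H\cup T$, one can decide in polynomial time whether $\val(\dA)=1$ in the group
(\ref{HNN}).
\end{corollary}

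\begin{proof}
Run the algorithm of Theorem~\ref{T main} with $\Sigma=H$. Each oracle query is
answered by evaluating the queried SLP bottom-up with the multiplication table.
\qed
\end{proof}

\section{Amalgamated Products}\label{S amalgam}

The second transfer theorem of \cite{HL11} is obtained there from the standard
embedding of an amalgamated free product into an HNN-extension of $H_1*H_2$,
together with the theorem of \cite{LS07} on free products. The same embedding
works with the direct product as the base group, and then the latter theorem is
not needed.

\begin{theorem}
Let $H_1$ and $H_2$ be finitely generated groups, let $\varphi:A_1\to A_2$ be an
isomorphism between finite subgroups $A_1\le H_1$ and $A_2\le H_2$, and let
$G=\langle H_1*H_2\mid a=\varphi(a)\ (a\in A_1)\rangle$. Then $\CWP(G)$ can be
solved in polynomial time with oracles for $\CWP(H_1)$ and $\CWP(H_2)$.
\end{theorem}

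\begin{proof}
Let $G'=\langle H_1\times H_2,t\mid t^{-1}at=\varphi(a)\ (a\in A_1)\rangle$. The
assignments $x\mapsto t^{-1}xt$ for $x\in H_1$ and $y\mapsto y$ for $y\in H_2$
respect the relations of $G$, so they define a homomorphism $\Phi:G\to G'$.

To see that $\Phi$ is injective, write $g\ne1$ as a shortest product of elements
of $H_1$ and $H_2$. If there is one factor, then $\Phi(g)$ is conjugate to a
nontrivial element of $H_1\times H_2$. Otherwise, by minimality, the factors
alternate between $H_1\setminus A_1$ and $H_2\setminus A_2$. Applying $\Phi$ to
each factor, and adding a syllable $1$ at either end if necessary, gives a
sequence that contains a stable letter. Its inner syllables occur in factors
$t^{-1}xt$ with $x\notin A_1$ and $tyt^{-1}$ with $y\notin A_2$, so it is reduced.
In both cases $\Phi(g)\ne1$ by Lemma~\ref{L Britton}.

Applying $\Phi$ to the terminals of an SLP therefore reduces $\CWP(G)$ to
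$\CWP(G')$, and $\CWP(G')\le_T^P\CWP(H_1\times H_2)$ by Theorem~\ref{T main}. An
instance of the last problem is decided by two queries, each obtained by erasing
the generators of one of the two factors. \qed
\end{proof}

\section{Open Problems}

The transducer $\cT_D$ has a state for every element of every associated subgroup,
so our proof needs these subgroups to be listed element by element. It gives no
polynomial bound if they are specified only by generators, for example as
subgroups of a symmetric group whose degree is part of the input. We leave the
complexity of this variant open.

\begin{thebibliography}{99}

\bibitem{BGSS91}
G.~Baumslag, S.~M. Gersten, M.~Shapiro, and H.~Short.
Automatic groups and amalgams.
\emph{J. Pure Appl. Algebra}, 76:229--316, 1991.

\bibitem{BCR08}
A.~Bertoni, C.~Choffrut, and R.~Radicioni.
Literal shuffle of compressed words.
In \emph{Proc. IFIP TCS 2008}, pages 87--100. Springer, 2008.

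\bibitem{Bri63}
J.~L. Britton.
The word problem.
\emph{Ann. of Math.}, 77:16--32, 1963.

\bibitem{GKPR96}
L.~Gasieniec, M.~Karpinski, W.~Plandowski, and W.~Rytter.
Efficient algorithms for Lempel-Ziv encoding.
In \emph{Proc. SWAT 1996}, LNCS 1097, pages 392--403. Springer, 1996.

\bibitem{Hag00}
C.~Hagenah.
\emph{Gleichungen mit regul\"aren Randbedingungen \"uber freien Gruppen}.
PhD thesis, Universit\"at Stuttgart, 2000.

\bibitem{HL11}
N.~Haubold and M.~Lohrey.
Compressed word problems in HNN-extensions and amalgamated products.
\emph{Theory Comput. Syst.}, 49:283--305, 2011.
We refer to the version arXiv:0811.3303.

\bibitem{HNN49}
G.~Higman, B.~H. Neumann, and H.~Neumann.
Embedding theorems for groups.
\emph{J. London Math. Soc.}, 24:247--254, 1949.

\bibitem{HLS24}
D.~Holt, M.~Lohrey, and S.~Schleimer.
Compressed decision problems in hyperbolic groups.
\emph{Groups Geom. Dyn.}, 18:1233--1273, 2024.

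\bibitem{Loh06}
M.~Lohrey.
Word problems and membership problems on compressed words.
\emph{SIAM J. Comput.}, 35:1210--1240, 2006.

\bibitem{Loh14}
M.~Lohrey.
\emph{The Compressed Word Problem for Groups}.
Springer, 2014.

\bibitem{LS07}
M.~Lohrey and S.~Schleimer.
Efficient computation in groups via compression.
In \emph{Proc. CSR 2007}, LNCS 4649, pages 249--258. Springer, 2007.

\bibitem{LySch77}
R.~C. Lyndon and P.~E. Schupp.
\emph{Combinatorial Group Theory}.
Springer, 1977.

\bibitem{Pla94}
W.~Plandowski.
Testing equivalence of morphisms on context-free languages.
In \emph{Proc. ESA 1994}, LNCS 855, pages 460--470. Springer, 1994.

\bibitem{Sch08}
S.~Schleimer.
Polynomial-time word problems.
\emph{Comment. Math. Helv.}, 83:741--765, 2008. arXiv:math/0608563.

\end{thebibliography}

\end{document}
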